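\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Symmetric Christensen--Evans theorem by convexity]{A convexity proof of the Christensen--Evans theorem for GNS-symmetric quantum Markov semigroups}
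\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short, self-contained proof of Wirth's theorem that the generator of a uniformly continuous GNS-symmetric quantum Markov semigroup has a Christensen--Evans form with GNS-symmetric completely positive part. The proof does not use the original Christensen--Evans theorem, derivations or Hilbert modules. The generator itself, viewed as an operator on the GNS Hilbert space, provides a decomposition with values in the bounded operators on that space, and a convex minimization moves this decomposition into the algebra.
\end{abstract}

\maketitle

\section{Introduction}

A quantum Markov semigroup describes the memoryless evolution of an open quantum system, and a basic problem is to say which operators generate such an evolution. For matrix algebras the answer is due to Gorini--Kossakowski--Sudarshan \cite{GKS76} and Lindblad \cite{Lin76}. Christensen and Evans \cite{CE79} proved that on any von Neumann algebra $\M$, a bounded generator can be written as
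\begin{equation*}
\L(x)=k^\ast x+xk-\Phi(x)
\end{equation*}
with $k\in\M$ and $\Phi\colon\M\to\M$ completely positive. The difficult step in their work is the innerness of certain derivations with values in Hilbert modules.

When the semigroup is in detailed balance with a normal faithful state $\phi$, one wants the decomposition to reflect this. For GNS-symmetric semigroups on matrix algebras this is achieved by Alicki's theorem \cite{Ali76}. For arbitrary von Neumann algebras, Wirth \cite[Theorem 4.16]{Wir22} showed that $\Phi$ can be taken GNS-symmetric and $k=\frac12\Phi(1)$.

All proofs of this result known to us go through \cite{CE79}. Wirth equips the von Neumann bimodule of the semigroup with a modular group and a conjugation, applies the innerness theorem \cite[Theorem 2.1]{CE79}, and then makes the implementing vector invariant under both. More recently, Vernooij and Wirth \cite[Proposition 4.3]{VW26} obtained a decomposition with KMS-symmetric $\Phi$ for all bounded KMS-symmetric generators, from which the GNS-symmetric case can be recovered by averaging over the modular group. Their proof starts from the decomposition supplied by the Christensen--Evans theorem, as does the earlier treatment of the tracial case in \cite{AG02}.

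In this article we prove Wirth's theorem (Theorem~\ref{thm:main}) directly, without assuming or reproving the innerness theorem. Beyond elementary operator theory we need only two textbook facts on the modular group, which are recalled in Section~\ref{sec:maps}. Symmetry is essential for the argument, and we do not recover the Christensen--Evans theorem for non-symmetric semigroups.

Our proof studies the convex set $\K$ of all self-adjoint operators $k$ on the GNS Hilbert space for which $x\mapsto kx+xk-\L(x)$ is completely positive. This set is not empty, because it contains the operator induced by $\L$ itself (Lemma~\ref{lem:start}). An element of $\K$ that is not an extreme point can be lowered by a positive operator from the commutant (Lemma~\ref{lem:extreme}). It follows that a natural minimization problem over $\K$ has exactly one solution. By uniqueness, this solution commutes with the commutant and with the modular group, so it lies in the centralizer of $\phi$ (Proposition~\ref{prop:minimizer}).

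Several ingredients have classical models. Solving a problem on the Hilbert space first and then passing to the algebra by convexity is the pattern of the proofs of the Kadison--Sakai derivation theorem in \cite{Sak66,JR69}. Averages $\sum_i v_i^\ast\,\cdot\,v_i$ over infinite families were used by Christensen and Sinclair \cite{CS95} to construct module maps. The infimum in Lemma~\ref{lem:extreme} is an instance of the shorting of positive forms \cite{AT75}. In the last section we recall how Wirth's extension theorem for GNS-symmetric semigroups follows from the main result.

\section{GNS-symmetric maps and semigroups}\label{sec:maps}

This section fixes the notation and collects some known properties of GNS-symmetric maps, with proofs.

Throughout, $\M$ is a von Neumann algebra with a normal faithful state $\phi$. It acts on the GNS Hilbert space $H$, with cyclic and separating vector $\Omega$ and commutant $\M'$. Inner products are linear in the second argument. Let $S$ be the closure of $x\Omega\mapsto x^\ast\Omega$ and $\Delta=S^\ast S$, so that $\Delta\Omega=\Omega$. We use two facts from modular theory. First, the maps $\sigma_t(x)=\Delta^{it}x\Delta^{-it}$ are $\phi$-preserving automorphisms of $\M$ \cite[Theorem VI.1.19]{Tak03}. Second, $h\in\M$ is fixed by all $\sigma_t$ if and only if $\phi(hx)=\phi(xh)$ for all $x\in\M$ \cite[Theorem VIII.2.6]{Tak03}. These elements form the \emph{centralizer} of $\phi$.

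We call a bounded linear map $T\colon\M\to\M$ \emph{hermitian} if $T(x^\ast)=T(x)^\ast$, and \emph{GNS-symmetric} or \emph{$\phi$-symmetric} if $\phi(T(x)^\ast y)=\phi(x^\ast T(y))$, for all $x,y\in\M$. For example, if $h$ is a self-adjoint element of the centralizer, then $x\mapsto hx+xh$ is $\phi$-symmetric, since
\begin{equation}\label{eq:anticommutator}
\phi((hx+xh)^\ast y)=\phi(x^\ast hy)+\phi(hx^\ast y)=\phi(x^\ast(hy+yh)).
\end{equation}

The norm estimate in the next lemma is the standard one for symmetrizable operators \cite{Lax54}. For the other statements compare \cite{KFGV77} and \cite[Section 2]{Wir22}.

\begin{lemma}\label{lem:basic}
A hermitian $\phi$-symmetric map $T$ is normal and commutes with every $\sigma_t$. Moreover, there is a self-adjoint $T_2\in B(H)$ with $\norm{T_2}\leq\norm T$ and $T_2x\Omega=T(x)\Omega$ for all $x\in\M$.
\end{lemma}
\begin{proof}
The functionals $\phi(x^\ast\,\cdot\,)$ form a norm dense subspace of $\M_\ast$, which by symmetry is invariant under composition with $T$. Hence $T$ is normal.

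If $\norm{x\Omega}=1$, then $\norm{T^m(x)\Omega}^2=\langle x\Omega,T^{2m}(x)\Omega\rangle\leq\norm{T^{2m}(x)\Omega}$ for all $m\geq1$. Therefore
\begin{equation*}
\norm{T(x)\Omega}^{2^n}\leq\norm{T^{2^n}(x)\Omega}\leq\norm T^{2^n}\norm x.
\end{equation*}
Taking roots and letting $n\to\infty$ gives $\norm{T(x)\Omega}\leq\norm T$. So $T_2$ exists, and it is self-adjoint by symmetry.

As $T$ is hermitian, $T_2S=ST_2$ on the core $\M\Omega$ of $S$, and thus $T_2S\subset ST_2$. Taking adjoints gives $T_2S^\ast\subset S^\ast T_2$. Hence $T_2\Delta\subset\Delta T_2$, so that $T_2$ commutes with $\Delta^{it}$. This means $T(\sigma_t(x))\Omega=\sigma_t(T(x))\Omega$ for all $x\in\M$, and $\Omega$ is separating.
\end{proof}

A \emph{quantum Markov semigroup} is a point-weak$^\ast$ continuous semigroup $(P_t)_{t\geq0}$ of normal unital completely positive maps on $\M$ with $P_0=I$. It is \emph{$\phi$-symmetric} if every $P_t$ is, and \emph{uniformly continuous} if $\norm{P_t-I}\to0$ as $t\searrow0$. (In \cite{Wir22} the last condition is phrased as pointwise norm convergence. This is equivalent, because completely positive maps on $\M$ that converge pointwise in norm to $I$ along a sequence do so uniformly \cite{Ell00}.) In the uniformly continuous case, $P_t=e^{-t\L}$ with the \emph{generator} $\L=\lim_{t\searrow0}(I-P_t)/t$. The generator is bounded and hermitian, satisfies $\L(1)=0$, and is $\phi$-symmetric if the semigroup is.

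\section{Decompositions on the GNS Hilbert space}\label{sec:decomp}

Let $\L$ be the generator of a uniformly continuous $\phi$-symmetric quantum Markov semigroup $(P_t)$. In this section we consider decompositions of $\L$ whose coefficients are not required to lie in $\M$. For self-adjoint $k\in B(H)$ put
\begin{equation*}
\Phi_k\colon\M\to B(H),\quad\Phi_k(x)=kx+xk-\L(x),
\end{equation*}
and let $\K$ be the set of those $k$ for which $\Phi_k$ is completely positive.

The set $\K$ is convex and closed in the weak operator topology. Its elements are positive because $\Phi_k(1)=2k$. If $(v_i)$ is a family in $\M'$ with $\sum_iv_i^\ast v_i=1$ and $k'=\sum_iv_i^\ast kv_i$, where sums converge strongly, then $\Phi_{k'}=\sum_iv_i^\ast\Phi_k(\cdot)v_i$. Thus
\begin{equation}\label{eq:average}
k\in\K\quad\Longrightarrow\quad\sum_iv_i^\ast kv_i\in\K.
\end{equation}

On the algebraic tensor product $\M\odot H$ consider the multiplication map $\mu(x\otimes\xi)=x\xi$ and the hermitian forms
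\begin{equation*}
q_k(x\otimes\xi,y\otimes\eta)=\langle\xi,\Phi_k(x^\ast y)\eta\rangle.
\end{equation*}
We abbreviate $q_k(w,w)$ to $q_k(w)$. Then $k\in\K$ if and only if $q_k(w)\geq0$ for all $w$. For $w=\sum_jx_j\otimes\xi_j$ we have
\begin{equation}\label{eq:form}
q_k(w)=2\operatorname{Re}\Big\langle\mu(w),\sum_jx_jk\xi_j\Big\rangle-\sum_{i,j}\langle\xi_i,\L(x_i^\ast x_j)\xi_j\rangle.
\end{equation}
If $\mu(w)=0$, the first term vanishes, and so does $\sum_{i,j}\langle\xi_i,x_i^\ast x_j\xi_j\rangle$. Hence
\begin{equation}\label{eq:kernel}
q_k(w)=\lim_{t\searrow0}\frac1t\sum_{i,j}\langle\xi_i,P_t(x_i^\ast x_j)\xi_j\rangle\geq0\qquad\text{for }w\in\ker\mu.
\end{equation}
This is the usual conditional positivity of generators \cite{EL77}. Note that the value of $q_k$ on $\ker\mu$ does not depend on $k$.

\begin{lemma}\label{lem:start}
The operator $\L_2$ belongs to $\K$.
\end{lemma}
\begin{proof}
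Let $k=\L_2$. Since $k\Omega=\L(1)\Omega=0$, we have
\begin{equation*}
\Phi_k(x)\Omega=\L_2x\Omega-\L(x)\Omega=0
\end{equation*}
for all $x\in\M$. So every vector $y\otimes\Omega$ is $q_k$-orthogonal to all of $\M\odot H$. Given $w=\sum_jx_j\otimes y_j\Omega$ with $x_j,y_j\in\M$, take $y=\sum_jx_jy_j$. Then $w-y\otimes\Omega\in\ker\mu$, and \eqref{eq:kernel} gives $q_k(w)=q_k(w-y\otimes\Omega)\geq0$. As $\M\Omega$ is dense in $H$, it follows that $q_k\geq0$.
\end{proof}

\begin{example}
Suppose that $\phi$ is a trace and $\L(x)=[a,[a,x]]$ with $a\in\M$ self-adjoint. If $a'\in\M'$ denotes right multiplication by $a$, then $\L_2=(a-a')^2$ and $\Phi_{\L_2}(x)=2(a-a')x(a-a')$. This map is completely positive, but in general it does not take values in $\M$.
\end{example}

\begin{lemma}\label{lem:extreme}
If $k\in\K$ is not an extreme point of $\K$, then $k-b\in\K$ for some nonzero positive $b\in\M'$.
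\end{lemma}
\begin{proof}
For $k\in\K$ and $\xi\in H$ let
\begin{equation*}
\beta(\xi)=\inf\{q_k(w)\mid\mu(w)=\xi\}.
\end{equation*}
This is the squared distance from $1\otimes\xi$ to the subspace $\ker\mu$ with respect to the semi-inner product $q_k$. Hence $\beta$ is a positive quadratic form. It is bounded because $\beta(\xi)\leq q_k(1\otimes\xi)=2\langle\xi,k\xi\rangle$, so $\beta(\xi)=2\langle\xi,b\xi\rangle$ with a positive $b\in B(H)$.

For unitary $u\in\M$, the bijection $x\otimes\eta\mapsto ux\otimes\eta$ preserves $q_k$ and maps $\mu^{-1}(\xi)$ onto $\mu^{-1}(u\xi)$. Thus $\beta(u\xi)=\beta(\xi)$, that is, $b\in\M'$. Now \eqref{eq:form} shows
\begin{equation*}
q_{k-b}(w)=q_k(w)-2\langle\mu(w),b\mu(w)\rangle=q_k(w)-\beta(\mu(w))\geq0,
\end{equation*}
so that $k-b\in\K$.

It remains to see that $k$ is extreme if $b=0$. Let $k=\frac12(k_1+k_2)$ with $k_1,k_2\in\K$, and let $\xi\in H$. As $\beta(\xi)=0$, there are $w_n\in\ker\mu$ with $q_k(1\otimes\xi-w_n)\to0$. Since $0\leq q_{k_1}\leq2q_k$, also $q_{k_1}(1\otimes\xi-w_n)\to0$. The two forms agree on $\ker\mu$, and therefore
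\begin{equation*}
2\langle\xi,k_1\xi\rangle=q_{k_1}(1\otimes\xi)=\lim_nq_{k_1}(w_n)=\lim_nq_k(w_n)=q_k(1\otimes\xi)=2\langle\xi,k\xi\rangle.
\end{equation*}
Hence $k_1=k=k_2$.
\end{proof}

\section{The symmetric Christensen--Evans theorem}

We keep the notation of Section~\ref{sec:decomp}. Our aim is to find an element of $\K$ in the centralizer of $\phi$. We first record a standard fact from the comparison theory of projections.

\begin{lemma}\label{lem:spread}
For every nonzero positive $b\in\M'$ there are $\epsilon>0$, a nonzero projection $z\in\M\cap\M'$ and a family $(v_i)$ in $\M'$ such that $\sum_iv_i^\ast v_i=1$ and $\sum_iv_i^\ast bv_i\geq\epsilon z$.
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ and a nonzero projection $p\in\M'$ with $b\geq\epsilon p$. Take a maximal family of nonzero partial isometries $v_i\in\M'$ with $pv_i=v_i$ and mutually orthogonal initial projections, and let $z=\sum_iv_i^\ast v_i\neq0$. For $a\in\M'$ we have $pa(1-z)=0$, since otherwise the polar decomposition of this operator would enlarge the family. Thus $za(1-z)=\sum_iv_i^\ast pv_ia(1-z)=0$ for all $a\in\M'$, so $z$ is central. Finally, $\sum_iv_i^\ast bv_i\geq\epsilon z$, and it suffices to add $1-z$ to the family.
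\end{proof}

\begin{proposition}\label{prop:minimizer}
The set $\K$ contains an element $h$ of the centralizer of $\phi$ with $0\leq h\leq\norm{\L_2}$.
\end{proposition}
\begin{proof}
The set
\begin{equation*}
\C=\{(k,c)\in\K\times(\M\cap\M')\mid k\leq c\leq\norm{\L_2}\}
\end{equation*}
is convex, bounded and weakly closed, hence compact in the weak operator topology. By Lemma~\ref{lem:start} it contains $(\L_2,\norm{\L_2})$. So $\phi(c)$ attains a minimum on $\C$, and the first components of the minimizing pairs form a nonempty convex set $\K_0\subset\K$.

Let $(k,c)$ be a minimizing pair, and suppose that $k$ is not an extreme point of $\K$. Take $b$ from Lemma~\ref{lem:extreme} and $\epsilon$, $z$, $(v_i)$ from Lemma~\ref{lem:spread}. By \eqref{eq:average}, the operator $k'=\sum_iv_i^\ast(k-b)v_i$ lies in $\K$, and
\begin{equation*}
k'\leq\sum_iv_i^\ast cv_i-\epsilon z=c-\epsilon z.
\end{equation*}
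Thus $(k',c-\epsilon z)\in\C$, which contradicts minimality because $\phi(z)>0$. So the convex set $\K_0$ consists of extreme points of $\K$, and therefore $\K_0=\{h\}$ for a single operator $h$.

Now let $U$ be a unitary on $H$ such that $\alpha(x)=UxU^\ast$ defines an automorphism of $\M$ that preserves $\phi$ and commutes with $\L$. Then $\Phi_{UkU^\ast}(x)=U\Phi_k(\alpha^{-1}(x))U^\ast$. Hence $(k,c)\mapsto(UkU^\ast,\alpha(c))$ maps minimizing pairs to minimizing pairs, and $UhU^\ast=h$. This applies to every unitary $U\in\M'$, which gives $h\in\M''=\M$. By Lemma~\ref{lem:basic} it also applies to $U=\Delta^{it}$, which gives $\sigma_t(h)=h$.
\end{proof}

Wirth's theorem now follows at once.

\begin{theorem}\label{thm:main}
Let $\M$ be a von Neumann algebra with a normal faithful state $\phi$. A linear map $\L\colon\M\to\M$ generates a uniformly continuous $\phi$-symmetric quantum Markov semigroup if and only if
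\begin{equation}\label{eq:main}
\L(x)=\frac12(\Phi(1)x+x\Phi(1))-\Phi(x),\qquad x\in\M,
\end{equation}
for some $\phi$-symmetric completely positive map $\Phi\colon\M\to\M$. Any such $\Phi$ is normal, and $\Phi(1)$ lies in the centralizer of $\phi$. Moreover, $\Phi$ can be chosen with $\norm\Phi\leq2\norm{\L_2}$.
\end{theorem}
\begin{proof}
If $\L$ is such a generator, take $h$ from Proposition~\ref{prop:minimizer} and let $\Phi=\Phi_h$. This map is completely positive, takes values in $\M$, and is $\phi$-symmetric by \eqref{eq:anticommutator}. Since $\Phi(1)=2h$, we obtain \eqref{eq:main} and $\norm\Phi=2\norm h\leq2\norm{\L_2}$.

Conversely, let $\Phi$ be $\phi$-symmetric and completely positive, and define $\L$ by \eqref{eq:main}. By Lemma~\ref{lem:basic}, $\Phi$ is normal and commutes with $\sigma_t$, so $h=\frac12\Phi(1)$ is in the centralizer. By \eqref{eq:anticommutator}, the hermitian map $\L$ is $\phi$-symmetric. Hence the maps $P_t=e^{-t\L}$ are hermitian and $\phi$-symmetric, and in particular normal. They are unital because $\L(1)=0$. With $A_s(x)=e^{-sh}xe^{-sh}$, the Lie product formula gives $P_t=\lim_n(A_{t/n}\circ e^{t\Phi/n})^n$ in norm, so $P_t$ is completely positive for $t\geq0$.
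\end{proof}

\begin{remark}
The map $\Phi_h$ is canonically determined by $\L$ and $\phi$. It commutes with every $\phi$-preserving automorphism $\alpha$ of $\M$ that commutes with $\L$. Indeed, the last paragraph of the proof of Proposition~\ref{prop:minimizer} applies to the unitary $x\Omega\mapsto\alpha(x)\Omega$ and shows $\alpha(h)=h$.
\end{remark}

\section{Extensions of GNS-symmetric semigroups}

We close with the application for which Theorem~\ref{thm:main} was originally proved. Both the statement and its deduction are due to Wirth \cite[Theorem 5.1]{Wir22}.

\begin{corollary}
Let $\M\subset\hat\M$ be a unital inclusion of von Neumann algebras, let $\hat\phi$ be a normal faithful state on $\hat\M$ whose modular group leaves $\M$ invariant, and let $\phi=\hat\phi|_\M$. Then each uniformly continuous $\phi$-symmetric quantum Markov semigroup on $\M$ is the restriction of a uniformly continuous $\hat\phi$-symmetric quantum Markov semigroup on $\hat\M$.
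\end{corollary}
\begin{proof}
By Takesaki's theorem \cite[Theorem IX.4.2]{Tak03}, the invariance of $\M$ yields a conditional expectation $E\colon\hat\M\to\M$ with $\phi\circ E=\hat\phi$. Write the generator in the form \eqref{eq:main}. The completely positive map $\hat\Phi=\Phi\circ E$ on $\hat\M$ extends $\Phi$, and
\begin{equation*}
\hat\phi(\hat\Phi(x)^\ast y)=\phi(\Phi(E(x))^\ast E(y))=\phi(E(x)^\ast\Phi(E(y)))=\hat\phi(x^\ast\hat\Phi(y))
\end{equation*}
for $x,y\in\hat\M$. By Theorem~\ref{thm:main}, formula \eqref{eq:main} with $\hat\Phi$ in place of $\Phi$ defines the generator of the required semigroup.
\end{proof}

The hypothesis holds in particular if $\hat\M$ is a matrix algebra and the density matrix of $\hat\phi$ lies in $\M$. This is the case asked about in \cite{CM17}, and it makes Alicki's theorem available on all finite-dimensional von Neumann algebras \cite[Corollary 5.4]{Wir22}.

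\end{document}
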